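\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Tilings by incongruent integer rectangles of equal area]{Tilings of a square by incongruent integer rectangles of equal area}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Mondrian problem asks for a dissection of a square of integer side length $N$ into mutually incongruent rectangles with integer sides whose areas differ as little as possible. It has been open whether the areas can ever be equal. We show that they can, by giving a dissection into $42$ rectangles for $N=1\,366\,041\,600$. Moreover, for every $n \ge 42$, every rectangle with integer sides has a dilate that admits such a dissection into exactly $n$ pieces. The construction adapts the spirals used by Richter for tilings by equilateral triangles of many different sizes.
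\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Overview}

\subsection{Motivation}

By a \emph{tiling} of a polygon we mean a finite family of rectangles, the \emph{tiles}, that have disjoint interiors and whose union is the polygon. All rectangles in this paper have horizontal and vertical sides, of lengths called \emph{width} and \emph{height}. A tiling of a rectangle by at least two tiles is a \emph{Mondrian tiling} if no two tiles are congruent. In particular, it does not contain both an $a \times b$ tile and another tile of format $b \times a$. Its \emph{defect} is the difference between the largest and the smallest area of a tile. We call a Mondrian tiling \emph{perfect} if its defect is zero, and \emph{integral} if all side lengths of tiles are integers. The \emph{Mondrian problem} concerns the numbers
\begin{align*}
M(N)=\min\{d:\;& \mbox{the square of side length $N$ has an}\\
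&\mbox{integral Mondrian tiling of defect $d$}\}
\end{align*}
for $N=3,4,\ldots$, see \cite{dalfo2021a,oeis}. Its best-known open question is whether $M(N)=0$ for some $N$ \cite{dalfo2021a,garcia2023,okuhn2020}.

The difficulty lies in integrality. Descartes \cite{descartes1971} found a perfect Mondrian tiling of a square by seven rectangles, but their side lengths are irrational multiples of that of the square. Dalf\'o, Fiol, L\'opez and Mart\'{\i}nez-P\'erez \cite{dalfo2021b} showed that, for real side lengths, seven is the least possible number of tiles and that every larger number occurs. In general, prescribing rational areas for a given pattern of rectangles leads to algebraic side lengths, which need not be rational, see Abrams and Kenyon \cite{abrams2017}. Arithmetic conditions that force $M(N)>0$ are given in \cite{dalfo2021a,okuhn2020}. Garc\'{\i}a-Col\'{\i}n, Leemans, M\"u{\ss}ig and Rold\'an \cite{garcia2023} proved by computer that $M(N)>0$ for all $N \le 1000$. For recent constructions with small defect we refer to \cite{garrison2026,okuhn2026}. To our knowledge, no perfect integral Mondrian tiling of any rectangle has been found so far. We give one for a square in Theorem~\ref{thm:square}.

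Our approach comes from Richter's work \cite{richter2019} on tilings by equilateral triangles of many different sizes. There a polygon grows in a spiral, each new tile being attached along a full side. The sizes of the tiles then obey a recurrence, and repetitions occur only near the beginning. Some of these repetitions are avoided by starting from a specially chosen small tiling, which we call a \emph{seed}. Finally, a few additional tiles turn the spiral into a polygon of the desired shape.

For rectangles of area one, the corresponding spiral is the folklore geometric model of Wallis' product. It keeps side lengths rational and produces new widths at every step. However, if it starts from a single tile, then the second tile is congruent to the first, and a rectangular seed would already have to solve the problem. We therefore let \emph{two} spirals share one L-shaped seed of six tiles. The two spirals obey the same recurrence, so the ratio of their heights can be kept constant while the notch between them grows. This allows us to combine two such double spirals so that their notches form a single rectangle of area one.

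%%%

\subsection{Main results and open problems}

Let
\[
N_0=2^{10}\cdot 3^2\cdot 5^2\cdot 7^2\cdot 11^2=1\,366\,041\,600.
\]

\begin{theorem}\label{thm:square}
\renewcommand{\labelenumi}{\bf (\alph{enumi})}
\begin{enumerate}
\item
The square of side length $N_0$ can be tiled by $42$ mutually incongruent rectangles that have integer side lengths and equal area.
\item
$M(N)=0$ for every multiple $N$ of $N_0$. In particular, the set of all $N$ with $M(N)=0$ has positive lower density.
\end{enumerate}
\end{theorem}

The tiling is displayed in the appendix, together with the side lengths of all tiles. What is the smallest $N$ with $M(N)=0$? By \cite{garcia2023} and Theorem~\ref{thm:square}, it lies between $1001$ and $N_0$.

The same construction works for all rational shapes and for all larger numbers of tiles.

\begin{theorem}\label{thm:general}
Let $a$, $b$ and $n$ be positive integers with $n \ge 42$. Then there is a positive integer $m$ such that the rectangle with side lengths $ma$ and $mb$ has a perfect integral Mondrian tiling by exactly $n$ tiles.
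\end{theorem}

We do not know whether $42$ can be replaced by a smaller number, even for $a=b$. By \cite{dalfo2021b}, at least seven tiles are necessary.

The proofs do not depend on any of the results cited above, and all computations can be checked by hand.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{thm:square}}

A rectangle of area one will be called a \emph{unit tile}. Up to translation it is determined by its width. For a prime $p$ and a positive rational number $r$, we write $v_p(r)$ for the exponent of $p$ in $r$.

\subsection{Spiral rectangles}

Let $k$ be a positive even integer. Let $C_k$ be a rectangle of area $k$ and rational width $c_k$ that lies in the upper half-plane and has a vertex at the origin. For $j=k,k+1,\ldots$, we obtain a rectangle $C_{j+1}$ of area $j+1$ by attaching a unit tile to $C_j$
\begin{itemize}
\item along the whole upper side of $C_j$ if $j$ is even,
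\item along the whole vertical side of $C_j$ that is not on the $y$-axis if $j$ is odd.
\end{itemize}
All $C_j$ lie in the same quadrant and have a vertex at the origin. We call this sequence the \emph{spiral} of $C_k$, and we denote the width of the tile attached to $C_j$ by $c_j$. For $j=k$ this agrees with the previous meaning of $c_k$.

\begin{lemma}\label{lem:spiral}
\renewcommand{\labelenumi}{\bf (\alph{enumi})}
\begin{enumerate}
\item
For $j>k$,
\begin{equation}\label{eq:rec}
c_j=\left\{
\begin{array}{cl}
c_{j-1}/j, & j \mbox{ odd},\\
j\,c_{j-1}, & j \mbox{ even}.
\end{array}
\right.
\end{equation}
\item
If $j>k$ is odd, then both $C_j$ and $C_{j+1}$ have height $1/c_j$. For every $j>k$, the quotient of width and height of $C_j$ is $c_{j-1}c_j$.
\item
$c_k<c_{k+2}<c_{k+4}<\ldots$ and $c_{k+1}>c_{k+3}>c_{k+5}>\ldots$
\item
$v_2(c_{j+1}) \ge v_2(c_j)$ and $v_2(c_{j+2})>v_2(c_j)$ for all $j \ge k$.
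\end{enumerate}
\end{lemma}

\begin{proof}
By construction, $C_j$ and $C_{j+1}$ have the common width $c_j$ if $j$ is even, and the common height $1/c_j$ if $j$ is odd. Hence, for $j>k$, the rectangle $C_j$ has width $c_{j-1}$ and height $1/c_j$ if $j$ is odd, and it has width $c_j$ and height $1/c_{j-1}$ if $j$ is even. This gives (b). Since $C_j$ has area $j$, it gives (a) as well.

By \eqref{eq:rec}, the quotient $c_{j+2}/c_j$ equals $\frac{j+2}{j+1}$ for even $j$ and $\frac{j+1}{j+2}$ for odd $j$. This shows (c). Claim (d) follows, because each step of \eqref{eq:rec} is a division by an odd integer or a multiplication by an even one, and these alternate.
\end{proof}

%%%

\subsection{A common seed for two spirals}

We consider the rectangles
\begin{align*}
R_1&=\left[-\tfrac{1}{5},\tfrac{4}{5}\right]\times[0,1], &
R_2&=\left[\tfrac{11}{20},\tfrac{4}{5}\right]\times[1,5],\\
R_3&=\left[-\tfrac{1}{5},\tfrac{11}{20}\right]\times\left[1,\tfrac{7}{3}\right], &
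R_4&=\left[-\tfrac{22}{35},-\tfrac{1}{5}\right]\times\left[0,\tfrac{7}{3}\right],\\
R_5&=\left[-\tfrac{22}{35},\tfrac{11}{20}\right]\times\left[\tfrac{7}{3},\tfrac{35}{11}\right], &
R_6&=\left[0,\tfrac{11}{20}\right]\times\left[\tfrac{35}{11},5\right]
\end{align*}
as well as
\[
A_2=\left[-\tfrac{22}{35},0\right]\times\left[0,\tfrac{35}{11}\right]
\quad\mbox{and}\quad
B_4=\left[0,\tfrac{4}{5}\right]\times[0,5].
\]

\begin{lemma}\label{lem:seed}
The rectangles $A_2$ and $B_4$ have areas $2$ and $4$, respectively, and $R_1,\ldots,R_6$ are unit tiles that form a tiling of $A_2 \cup B_4$.
\end{lemma}

\begin{proof}
The formats of $R_1,\ldots,R_6$ are
\[
1\times 1,\quad \tfrac{1}{4}\times 4,\quad \tfrac{3}{4}\times\tfrac{4}{3},\quad \tfrac{3}{7}\times\tfrac{7}{3},\quad \tfrac{33}{28}\times\tfrac{28}{33},\quad \tfrac{11}{20}\times\tfrac{20}{11}.
\]
The lines $y=1$, $y=\frac{7}{3}$ and $y=\frac{35}{11}$ cut $A_2\cup B_4$ into four layers, see Figure~\ref{fig:seed}. From left to right, the lowest layer is covered without overlap by $R_4,R_1$, the second by $R_4,R_3,R_2$, the third by $R_5,R_2$, and the top layer by $R_6,R_2$. The areas of $A_2$ and $B_4$ can be read off from their definitions.
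\end{proof}

The point of this seed is that $A_2$ and $B_4$ have integer areas although neither of them is a union of tiles.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=3.4cm,y=.85cm]
\fill[black!12] (-.6286,0) rectangle (0,3.1818);
\fill[black!12] (0,0) rectangle (.8,5);
\draw
  (-.2,0) rectangle (.8,1)
  (.55,1) rectangle (.8,5)
  (-.2,1) rectangle (.55,2.3333)
  (-.6286,0) rectangle (-.2,2.3333)
  (-.6286,2.3333) rectangle (.55,3.1818)
  (0,3.1818) rectangle (.55,5)
  (-.6286,3.1818) rectangle (0,4.7727)
  (-.8381,0) rectangle (-.6286,4.7727)
  (-.8381,4.7727) rectangle (0,5.9659)
  (-1.0057,0) rectangle (-.8381,5.9659)
  (0,5) rectangle (.8,6.25)
  (.8,0) rectangle (.96,6.25);
\draw[dashed] (0,0)--(0,3.1818);
\path
  (.35,.5) node {$R_1$} (.675,3) node {$R_2$} (.25,1.67) node {$R_3$}
  (-.414,1.17) node {$R_4$} (-.25,2.76) node {$R_5$} (.275,4.1) node {$R_6$}
  (-.314,3.98) node {$S_2$} (-.733,2.4) node {$S_3$} (-.42,5.37) node {$S_4$}
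  (-.922,3) node {$S_5$} (.4,5.62) node {$T_4$} (.88,3.1) node {$T_5$};
\end{tikzpicture}
\end{center}
\caption{The seed (shaded) and the first tiles of both spirals. The dashed line separates $A_2$ from $B_4$. The horizontal axis is stretched.}
\label{fig:seed}
\end{figure}

Let $A_2,A_3,\ldots$ and $B_4,B_5,\ldots$ be the spirals of $A_2$ and $B_4$. We denote the tile attached to $A_j$ by $S_j$ and its width by $s_j$. Likewise, $T_j$ is the tile attached to $B_j$, and $t_j$ is its width. Both sequences of widths satisfy \eqref{eq:rec}, starting from $s_2=\frac{22}{35}$ and $t_4=\frac{4}{5}$. Their first values are listed in the second column of Table~\ref{tab:widths}. We shall also need
\[
t_9=\tfrac{64}{525} \quad\mbox{and}\quad t_{11}=\tfrac{128}{1155}.
\]

\begin{corollary}\label{cor:double}
\renewcommand{\labelenumi}{\bf (\alph{enumi})}
\begin{enumerate}
\item
For $k \ge 2$ and $l \ge 4$, the set $A_k \cup B_l$ is tiled by the $k+l$ unit tiles $R_1,\ldots,R_6$, $S_2,\ldots,S_{k-1}$, $T_4,\ldots,T_{l-1}$.
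\item
For odd $j \ge 5$, the height of $B_j$ is $\frac{1}{t_j}$, and the height of $A_j$ and of $A_{j+1}$ is $\frac{21}{22}\cdot\frac{1}{t_j}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two spirals lie on different sides of the $y$-axis, so (a) follows from Lemma~\ref{lem:seed}. We have $s_4=\frac{4}{3}s_2=\frac{88}{105}=\frac{22}{21}t_4$. By \eqref{eq:rec}, $s_j=\frac{22}{21}t_j$ for all $j \ge 4$. Now Lemma~\ref{lem:spiral}(b) gives (b).
\end{proof}

%%%

\subsection{Closing two notches by one tile}

In the situation of Corollary~\ref{cor:double}(b), the notch above $A_k$, $k \in \{j,j+1\}$, up to the level of the top of $B_j$ has area $\frac{k}{21}$. We combine the notches for $k=10$ and $k=11$.

\begin{lemma}\label{lem:42}
The rectangle $[0,42]\times[0,1]$ has a tiling $\mathcal{T}_{42}$ by $42$ unit tiles whose widths have the following properties.
\renewcommand{\labelenumi}{\bf (\alph{enumi})}
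\begin{enumerate}
\item
They are mutually different rational numbers from the interval $(1,22]$.
\item
When they are written in lowest terms, every numerator is a divisor of $2\cdot 3^2\cdot 5^2\cdot 7\cdot 11^2$ and every denominator is a divisor of $2^9\cdot 3\cdot 5\cdot 7$.
\item
Every even numerator is a multiple of $11$.
\end{enumerate}
\end{lemma}

\begin{proof}
The affine maps
\[
\Phi(x,y)=\left(9-\frac{x}{t_9},\,t_9\,y\right)
\quad\mbox{and}\quad
\Psi(x,y)=\left(31+\frac{x}{t_{11}},\,t_{11}\,y\right)
\]
preserve areas and send unit tiles to unit tiles. By Corollary~\ref{cor:double}(b), the rectangles $\Phi(B_9)$ and $\Psi(B_{11})$ have height $1$, whereas $\Phi(A_{10})$ and $\Psi(A_{11})$ have height $\frac{21}{22}$. Their areas are $9$, $11$, $10$ and $11$. Hence
\begin{align*}
\Phi(B_9)&=[0,9]\times[0,1], &
\Phi(A_{10})&=\left[9,9+\tfrac{220}{21}\right]\times\left[0,\tfrac{21}{22}\right],\\
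\Psi(B_{11})&=[31,42]\times[0,1], &
\Psi(A_{11})&=\left[31-\tfrac{242}{21},31\right]\times\left[0,\tfrac{21}{22}\right].
\end{align*}
Since $\frac{220}{21}+\frac{242}{21}=22$, these four rectangles do not overlap, and they cover $[0,42]\times[0,1]$ apart from
\[
Z=[9,31]\times\left[\tfrac{21}{22},1\right].
\]
This is a unit tile of width $22$. By Corollary~\ref{cor:double}(a), the sets $\Phi(A_{10}\cup B_9)$ and $\Psi(A_{11}\cup B_{11})$ are tiled by $19$ and $22$ unit tiles, respectively. Together with $Z$ these form the tiling $\mathcal{T}_{42}$.

The map $\Phi$ multiplies widths by $\frac{525}{64}$, and $\Psi$ multiplies them by $\frac{1155}{128}$. The resulting $42$ widths are given in lowest terms in the last two columns of Table~\ref{tab:widths}. Claims (a), (b) and (c) can be read off from there. Note that the only even numerators are $22$, $66$ and $242$.
\end{proof}

\begin{table}[ht]
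\caption{Widths of the tiles of the double spiral and of $\mathcal{T}_{42}$\label{tab:widths}}
\begin{tabular}{|c|c||c|c|}
\hline
tile & width & width of image under $\Phi$ & width of image under $\Psi$\\
\hline
$R_1$ & 1 & 525/64 & 1155/128\\
$R_2$ & 1/4 & 525/256 & 1155/512\\
$R_3$ & 3/4 & 1575/256 & 3465/512\\
$R_4$ & 3/7 & 225/64 & 495/128\\
$R_5$ & 33/28 & 2475/256 & 5445/512\\
$R_6$ & 11/20 & 1155/256 & 2541/512\\
\hline
$S_2$ & 22/35 & 165/32 & 363/64\\
$S_3$ & 22/105 & 55/32 & 121/64\\
$S_4$ & 88/105 & 55/8 & 121/16\\
$S_5$ & 88/525 & 11/8 & 121/80\\
$S_6$ & 176/175 & 33/4 & 363/40\\
$S_7$ & 176/1225 & 33/28 & 363/280\\
$S_8$ & 1408/1225 & 66/7 & 363/35\\
$S_9$ & 1408/11025 & 22/21 & 121/105\\
$S_{10}$ & 2816/2205 & not used & 242/21\\
\hline
$T_4$ & 4/5 & 105/16 & 231/32\\
$T_5$ & 4/25 & 21/16 & 231/160\\
$T_6$ & 24/25 & 63/8 & 693/80\\
$T_7$ & 24/175 & 9/8 & 99/80\\
$T_8$ & 192/175 & 9 & 99/10\\
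$T_9$ & 64/525 & not used & 11/10\\
$T_{10}$ & 128/105 & not used & 11\\
\hline
$Z$ & & \multicolumn{2}{c|}{22}\\
\hline
\end{tabular}
\end{table}

%%%

\subsection{Passing to the square}

Stretching a tiling in the directions of the axes keeps different widths different. However, two tiles may become congruent under a rotation. Let $\mathcal{T}$ be a tiling of a rectangle of width $W$ and height $H$ by at least two unit tiles of mutually different widths. We define its set of \emph{exceptional ratios} by
\[
E(\mathcal{T})=\left\{\frac{W}{H\,u\,u'}:\; u \mbox{ and } u' \mbox{ are the widths of two distinct tiles of } \mathcal{T}\right\}.
\]

\begin{lemma}\label{lem:stretch}
Let $\alpha,\beta>0$ be such that $\frac{\alpha}{\beta}\notin E(\mathcal{T})$. Then the map $(x,y)\mapsto\left(\frac{\alpha x}{W},\frac{\beta y}{H}\right)$ transforms $\mathcal{T}$ into a perfect Mondrian tiling of a rectangle of width $\alpha$ and height $\beta$.
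\end{lemma}

\begin{proof}
A unit tile of width $u$ is mapped onto a rectangle of width $\frac{\alpha u}{W}$ and height $\frac{\beta}{Hu}$. So all images have the same area. The images of distinct tiles, of widths $u$ and $u'$, have different widths. Hence they are congruent only if $\frac{\alpha u}{W}=\frac{\beta}{Hu'}$. This would mean $\frac{\alpha}{\beta}=\frac{W}{Huu'}\in E(\mathcal{T})$.
\end{proof}

\begin{lemma}\label{lem:exc42}
There is no $\rho>0$ such that both $\rho$ and $\frac{1}{\rho}$ belong to $E(\mathcal{T}_{42})$. In particular, $1 \notin E(\mathcal{T}_{42})$.
\end{lemma}

\begin{proof}
Otherwise there are widths $u_1,\ldots,u_4$ of tiles from $\mathcal{T}_{42}$, not necessarily different, with $u_1u_2u_3u_4=42^2$. By Lemma~\ref{lem:42}(b), $v_{11}(u_i)\ge 0$ for all $i$. Since $v_{11}(42^2)=0$, all four of these exponents vanish. By Lemma~\ref{lem:42}(c), all four numerators are odd. Thus $v_2(u_1u_2u_3u_4)\le 0$, contrary to $v_2(42^2)=2$.
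\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Lemmas~\ref{lem:42}(a), \ref{lem:stretch} and \ref{lem:exc42}, the map $(x,y)\mapsto\left(\frac{N_0x}{42},N_0y\right)$ transforms $\mathcal{T}_{42}$ into a perfect Mondrian tiling of the square of side length $N_0$. A tile whose width in lowest terms is $\frac{p}{q}$ becomes a rectangle with side lengths
\[
\frac{N_0}{42\,q}\,p \quad\mbox{and}\quad \frac{N_0}{p}\,q.
\]
By Lemma~\ref{lem:42}(b), $42q$ divides $2^{10}\cdot 3^2\cdot 5\cdot 7^2$ and $p$ divides $2\cdot 3^2\cdot 5^2\cdot 7\cdot 11^2$. Both numbers divide $N_0$, so the tiling is integral. This proves (a). Dilations by positive integers give (b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{thm:general}}

\subsection{One more spiral}

From now on, $C_{42},C_{43},\ldots$ is the spiral of $C_{42}=[0,42]\times[0,1]$. The attached tiles have the widths
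\[
c_{42}=42,\quad c_{43}=\frac{42}{43},\quad c_{44}=\frac{42\cdot 44}{43},\quad\ldots
\]
For $n \ge 43$, let $\mathcal{T}_n$ be the tiling of $C_n$ that consists of $\mathcal{T}_{42}$ and the first $n-42$ of these tiles.

\begin{lemma}\label{lem:Tn}
For every $n \ge 42$, the tiling $\mathcal{T}_n$ consists of $n$ unit tiles of mutually different rational widths.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spiral}(c), the widths $c_j$ with even $j$ are mutually different and at least $42$. Those with odd $j$ are mutually different and smaller than $1$. By Lemma~\ref{lem:42}(a), the remaining widths are mutually different and belong to $(1,22]$.
\end{proof}

%%%

\subsection{Avoiding the exceptional ratios}

\begin{lemma}\label{lem:excn}
Let $n \ge 42$. There is no $\rho>0$ such that both $\rho$ and $\frac{1}{\rho}$ belong to $E(\mathcal{T}_n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exc42}, we can assume that $n \ge 43$. Then Lemma~\ref{lem:spiral}(b) shows that every $\rho\in E(\mathcal{T}_n)$ has the form
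\begin{equation}\label{eq:rho}
\rho=\frac{c_{n-1}c_n}{u\,u'},
\end{equation}
where $u$ and $u'$ are the widths of two distinct tiles of $\mathcal{T}_n$. It suffices to find a prime $p$ such that $v_p$ is positive on all of $E(\mathcal{T}_n)$ or negative on all of $E(\mathcal{T}_n)$.

\emph{Case 1: $n=43$. } Here $c_{42}c_{43}=\frac{42^2}{43}$. By Lemma~\ref{lem:42}(b) and $c_{42}=42$, we have $v_{43}(u)=v_{43}(u')=0$. So \eqref{eq:rho} gives $v_{43}(\rho)=-1$.

\emph{Case 2: $n \ge 44$. } By Lemma~\ref{lem:42}(b), the exponent of $2$ in the width of a tile of $\mathcal{T}_{42}$ is at most $1$. By Lemma~\ref{lem:spiral}(d), the widths of the other tiles of $\mathcal{T}_n$ satisfy
\[
1=v_2(c_{42})\le v_2(c_{43})\le\ldots\le v_2(c_{n-1}).
\]
Since $u$ and $u'$ belong to distinct tiles, this yields
\[
v_2(uu')\le v_2(c_{n-2})+v_2(c_{n-1})<v_2(c_n)+v_2(c_{n-1}),
\]
where the strict inequality is again Lemma~\ref{lem:spiral}(d). So \eqref{eq:rho} gives $v_2(\rho)>0$.
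\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The claim is symmetric in $a$ and $b$. Hence, by Lemma~\ref{lem:excn}, we can assume that $\frac{a}{b}\notin E(\mathcal{T}_n)$. Lemmas~\ref{lem:stretch} and \ref{lem:Tn} give a perfect Mondrian tiling of the rectangle of width $a$ and height $b$ by $n$ tiles. All side lengths of its tiles are rational, because this holds for $C_n$ and for the tiles of $\mathcal{T}_n$. We dilate the tiling by a common denominator $m$ of these lengths.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Appendix. The tiling of the square}

Figure~\ref{fig:square} shows the tiling from Theorem~\ref{thm:square}(a) to scale. Its left part comes from $\Phi$ and its right part from $\Psi$. Table~\ref{tab:sides} lists the side lengths of the tiles. Each tile has area
\[
\frac{N_0^2}{42}=44\,430\,229\,831\,680\,000.
\]

\begin{figure}[ht]
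\begin{center}
\begin{tikzpicture}[x=.29cm,y=12.18cm]
\fill[black!12] (2.4375,0) rectangle (9,.6095);
\fill[black!12] (9,0) rectangle (14.1563,.3879);
\fill[black!12] (25.3281,0) rectangle (31,.3526);
\fill[black!12] (31,0) rectangle (38.2188,.5541);
\foreach \xa/\ya/\xb/\yb/\lab in {%
2.4375/0/10.6406/.1219/{R_1},
2.4375/.1219/4.4883/.6095/{R_2},
4.4883/.1219/10.6406/.2844/{R_3},
10.6406/0/14.1563/.2844/{R_4},
4.4883/.2844/14.1563/.3879/{R_5},
4.4883/.3879/9/.6095/{R_6},
9/.3879/14.1563/.5818/{S_2},
14.1563/0/15.875/.5818/{S_3},
9/.5818/15.875/.7273/{S_4},
15.875/0/17.25/.7273/{S_5},
9/.7273/17.25/.8485/{S_6},
17.25/0/18.4286/.8485/{S_7},
9/.8485/18.4286/.9545/{S_8},
18.4286/0/19.4762/.9545/{S_9},
2.4375/.6095/9/.7619/{T_4},
1.125/0/2.4375/.7619/{T_5},
1.125/.7619/9/.8889/{T_6},
0/0/1.125/.8889/{T_7},
0/.8889/9/1/{T_8},
29.1953/0/38.2188/.1108/{R_1},
35.9629/.1108/38.2188/.5541/{R_2},
29.1953/.1108/35.9629/.2586/{R_3},
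25.3281/0/29.1953/.2586/{R_4},
25.3281/.2586/35.9629/.3526/{R_5},
31/.3526/35.9629/.5541/{R_6},
25.3281/.3526/31/.5289/{S_2},
23.4375/0/25.3281/.5289/{S_3},
23.4375/.5289/31/.6612/{S_4},
21.925/0/23.4375/.6612/{S_5},
21.925/.6612/31/.7713/{S_6},
20.6286/0/21.925/.7713/{S_7},
20.6286/.7713/31/.8678/{S_8},
19.4762/0/20.6286/.8678/{S_9},
19.4762/.8678/31/.9545/{S_{10}},
31/.5541/38.2188/.6926/{T_4},
38.2188/0/39.6625/.6926/{T_5},
31/.6926/39.6625/.8081/{T_6},
39.6625/0/40.9/.8081/{T_7},
31/.8081/40.9/.9091/{T_8},
40.9/0/42/.9091/{T_9},
31/.9091/42/1/{T_{10}},
9/.9545/31/1/{Z}}
{
\draw (\xa,\ya) rectangle (\xb,\yb);
\path (\xa,\ya) -- (\xb,\yb) node[midway] {\tiny $\lab$};
}
\end{tikzpicture}
\end{center}
\caption{A square tiled by $42$ mutually incongruent rectangles of equal area. The two copies of the seed are shaded.}
\label{fig:square}
\end{figure}

\begin{table}[ht]
\caption{Side lengths of the tiles for the square of side length $N_0=1\,366\,041\,600$\label{tab:sides}}
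\begin{tabular}{|c||r|r||r|r|}
\hline
& \multicolumn{2}{c||}{left part} & \multicolumn{2}{c|}{right part}\\
\hline
tile & width & height & width & height\\
\hline
$R_1$ & 266\,805\,000 & 166\,526\,976 & 293\,485\,500 & 151\,388\,160\\
$R_2$ & 66\,701\,250 & 666\,107\,904 & 73\,371\,375 & 605\,552\,640\\
$R_3$ & 200\,103\,750 & 222\,035\,968 & 220\,114\,125 & 201\,850\,880\\
$R_4$ & 114\,345\,000 & 388\,562\,944 & 125\,779\,500 & 353\,239\,040\\
$R_5$ & 314\,448\,750 & 141\,295\,616 & 345\,893\,625 & 128\,450\,560\\
$R_6$ & 146\,742\,750 & 302\,776\,320 & 161\,417\,025 & 275\,251\,200\\
\hline
$S_2$ & 167\,706\,000 & 264\,929\,280 & 184\,476\,600 & 240\,844\,800\\
$S_3$ & 55\,902\,000 & 794\,787\,840 & 61\,492\,200 & 722\,534\,400\\
$S_4$ & 223\,608\,000 & 198\,696\,960 & 245\,968\,800 & 180\,633\,600\\
$S_5$ & 44\,721\,600 & 993\,484\,800 & 49\,193\,760 & 903\,168\,000\\
$S_6$ & 268\,329\,600 & 165\,580\,800 & 295\,162\,560 & 150\,528\,000\\
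$S_7$ & 38\,332\,800 & 1\,159\,065\,600 & 42\,166\,080 & 1\,053\,696\,000\\
$S_8$ & 306\,662\,400 & 144\,883\,200 & 337\,328\,640 & 131\,712\,000\\
$S_9$ & 34\,073\,600 & 1\,303\,948\,800 & 37\,480\,960 & 1\,185\,408\,000\\
$S_{10}$ & & & 374\,809\,600 & 118\,540\,800\\
\hline
$T_4$ & 213\,444\,000 & 208\,158\,720 & 234\,788\,400 & 189\,235\,200\\
$T_5$ & 42\,688\,800 & 1\,040\,793\,600 & 46\,957\,680 & 946\,176\,000\\
$T_6$ & 256\,132\,800 & 173\,465\,600 & 281\,746\,080 & 157\,696\,000\\
$T_7$ & 36\,590\,400 & 1\,214\,259\,200 & 40\,249\,440 & 1\,103\,872\,000\\
$T_8$ & 292\,723\,200 & 151\,782\,400 & 321\,995\,520 & 137\,984\,000\\
$T_9$ & & & 35\,777\,280 & 1\,241\,856\,000\\
$T_{10}$ & & & 357\,772\,800 & 124\,185\,600\\
\hline
$Z$ & \multicolumn{4}{c|}{width 715\,545\,600, height 62\,092\,800}\\
\hline
\end{tabular}
\end{table}

\clearpage

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

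\end{document}
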